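\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\off}{\setminus}
\newcommand{\av}{\bm{a}}
\newcommand{\ov}{\bm{o}}
\newcommand{\uv}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\xv}{\bm{x}}
\newcommand{\yv}{\bm{y}}
\newcommand{\zv}{\bm{z}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of mean-field behavior\\
for the quantum Ising susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
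\noindent
Kamijima and Sakai proved that the susceptibility of the nearest-neighbor
quantum Ising model in dimensions $d>4$, under a small transverse field, is
increasing near the critical inverse temperature and diverges like
$(\betac-\beta)^{-1}$. We give a short proof of their theorem. After time is
discretized, the high-temperature expansion gives a tree-diagram bound in
which each time line counts as a single vertex, and Ginibre's inequality
turns it into a differential inequality. The only result on the model that
we quote without proof is the classical infrared bound of Fr\"ohlich, Simon
and Spencer.
\end{abstract}

\tableofcontents

\section{Introduction and the main result}

\subsection{Introduction}
The susceptibility of a ferromagnet is expected to grow like
$(\betac-\beta)^{-\gamma}$ as $\beta\uparrow\betac$, with $\gamma=1$ above
four dimensions. For the classical nearest-neighbor Ising model, the bound
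$\gamma\ge1$ follows from the Lebowitz inequality \cite{GJ,L}. The opposite
bound for $d>4$ is due to Aizenman~\cite{A}, who combined a tree-diagram
bound on the four-point function with the infrared bound of \cite{FSS}.
Aizenman and Graham~\cite{AG} then found a finer four-point inequality,
which also gives information when $d=4$. More recently, Duminil-Copin,
Markar, Panis and Slade~\cite{DMPS} gave a simple approach to mean-field
behavior that avoids reflection positivity. It needs a small parameter, and
for Ising spins it applies to the classical spread-out model.

For the quantum Ising model with transverse field $q$, Bj\"ornberg~\cite{B}
obtained the mean-field exponent at fixed temperature. Kamijima and
Sakai~\cite{KS} treated the case where the Hamiltonian is fixed, $q$ is small
and the temperature varies. Here even monotonicity needs a proof, since
raising $\beta$ strengthens both the interaction and the disordering effect
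of the field. Their argument has three inputs:
\begin{itemize}
\item two inequalities of Aizenman--Graham type from \cite{B}, one for a
four-point function and one for a mixed three-point function. These are
proved with the Poisson representation and switching lemma of \cite{BG,CI},
through an analysis of pivotal bridges and marks;
\item the frequency-dependent infrared bound that is the main result of
\cite{B};
\item a theorem from the analysis of the sharpness of the transition in
\cite{BG}.
\end{itemize}

The proof below uses none of these. Up to an error $O(q\chi^2)$, the
derivative of the susceptibility $\chi$ is a multiple of the covariance
between the squared magnetization and a pair of neighboring spins. If the two
spins are moved a large but fixed distance apart, a tree-diagram bound shows
that this covariance is at least $\chi^2$. Ginibre's inequality brings them
back together, at the price of a constant factor per step. The constant in
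the tree-diagram bound therefore does not matter, and a crude estimate on
each time line suffices.

The tools are classical. Separating two points to make a diagram small is an
idea from \cite{A} (see \cite{AN} for percolation), and we claim no novelty
for the strategy when $q=0$. The walk in Section~\ref{s:tree} is the backbone
of \cite{A,AF}, in the high-temperature form used in \cite{PV}. The passage
from walks to a tree diagram follows \cite{A,F}; see also \cite{FFS}. What we
add is the observation that this route handles the quantum model, by way of
Lemma~\ref{lem:hit}, and needs only the time-averaged two-point function.

\subsection{Transverse-field Ising model}
Let $\Lambda=(\Z/L\Z)^d$, with $L\ge4$ even and origin $o$. Write
$S^{(1)}_x$ and $S^{(3)}_x$ for the matrices
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ acting on the
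factor $x$ of $(\mathbb C^2)^{\otimes\Lambda}$. For $J>0$ and $q\ge0$, let
\begin{equation}
H=H_0+Q,\qquad H_0=-J\sum_{\{x,y\}}S^{(3)}_xS^{(3)}_y,\qquad
Q=-q\sum_xS^{(1)}_x,
\end{equation}
where $\{x,y\}$ runs over nearest-neighbor pairs. The susceptibility on
$\Lambda$ is
\begin{equation}\label{eq:chi}
\chi_\Lambda(\beta)=\int_0^1\mathrm ds\sum_{x\in\Lambda}
\frac{\Tr[S^{(3)}_o\e^{-s\beta H}S^{(3)}_x\e^{-(1-s)\beta H}]}
{\Tr[\e^{-\beta H}]},
\end{equation}
and we set
\begin{equation}
\chi(\beta)=\limsup_{L\uparrow\infty}\chi_\Lambda(\beta),\qquad
\betac=\inf\{\beta\ge0:\chi(\beta)=\infty\}.
\end{equation}
In \cite{KS}, $\chi$ is the limit of $\chi_\Lambda$. We write $\limsup$
because the proof does not need to know that the limit exists.

\subsection{Main result}
\begin{theorem}[Mean-field behavior of the susceptibility]\label{thm:main}
Let $d>4$. There is a constant $c=c(d)>0$ such that the following holds
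whenever $J>0$ and $0\le q\le cJ$. The critical point satisfies
$\frac1{2dJ}\le\betac<\infty$. On the interval $[\frac1{4dJ},\betac)$, the
function $\chi$ is strictly increasing and
\begin{equation}\label{eq:main}
\frac1{2dJ(\betac-\beta)}\le\chi(\beta)\le\frac1{cJ(\betac-\beta)}.
\end{equation}
\end{theorem}

This is the main theorem of \cite{KS} (Theorem~1.2 there), with $q_0=cJ$ and
$\beta_0=1/(4dJ)$. The classical lace expansion obtained in \cite{KS} as a
byproduct is a separate result, which we neither use nor revisit.

\subsection{Organization}
Section~\ref{s:MF} proves Theorem~\ref{thm:main} from a differential
inequality (Proposition~\ref{prp:diff}), and that inequality from the
tree-diagram bound (Lemma~\ref{lem:tree}). Section~\ref{s:tree} proves the
tree-diagram bound. Since $\chi_\Lambda$ depends only on $\beta J$ and
$\beta q$, we take $J=1$ from now on.

\section{Mean-field behavior of the susceptibility}\label{s:MF}

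\subsection{Reduction to a classical ferromagnet}
A \emph{ferromagnet} on a finite graph with bond weights $t_b\in[0,1]$ is the
probability measure on $\pm1$ spins proportional to
$\prod_b(1+t_b\sigma_b)$, where $\sigma_A=\prod_{\xv\in A}\sigma_{\xv}$ for
a set $A$ of vertices. We write $\ex{\cdot}$ for its expectation,
$\ex{F;X}=\ex{FX}-\ex F\ex X$, and
$G(\xv,\yv)=\ex{\sigma_{\xv}\sigma_{\yv}}$. A subscript $\off B$ means that
the weights of the bonds in $B$ are set to zero.

\begin{lemma}[Griffiths--Ginibre inequalities \cite{G}]\label{lem:GG}
For any ferromagnet and any products of spins $F,X,Y$,
\begin{equation}\label{eq:ginibre}
\ex X\ex{F;Y}\le\ex{F;XY}+\ex Y\ex{F;X}.
\end{equation}
Moreover, $\ex F\ge0$, $\ex{F;X}\ge0$, and
\begin{equation}\label{eq:mono}
0\le\frac{\partial\ex F}{\partial t_b}\le\ex{F;\sigma_b}_{\off b}.
\end{equation}
\end{lemma}

\begin{proof}
A polynomial in the spins with nonnegative coefficients has a nonnegative sum
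over $\sigma$. Hence $\ex F\ge0$. Let primes refer to an independent copy
$\sigma'$, and substitute $\sigma'_{\xv}=\sigma_{\xv}\omega_{\xv}$. For fixed
signs $\omega$, the polynomials
\[
\sigma_A\pm\sigma'_A=(1\pm\omega_A)\sigma_A,\qquad
(1+t_b\sigma_b)(1+t_b\sigma'_b)=(1+t_b^2\omega_b)+t_b(1+\omega_b)\sigma_b
\]
have nonnegative coefficients. So $(F-F')(X-X')(Y+Y')$ has nonnegative mean,
which is \eqref{eq:ginibre}. The case $Y=1$ gives $\ex{F;X}\ge0$. Finally,
the derivative in \eqref{eq:mono} equals
$\ex{F;\sigma_b}_{\off b}/(1+t_b\ex{\sigma_b}_{\off b})^2$.
\end{proof}

We use the Suzuki--Trotter discretization \cite{S}. For $N\ge3$, the
\emph{discretized model} is the ferromagnet on $(\Z/N\Z)\times\Lambda$ with
weights
\begin{equation}
t_b=\begin{cases}
\tau:=\tanh(\beta/N)&\text{on spatial bonds }\{(j,x),(j,y)\},
 \ x,y\text{ neighbors},\\
\e^{-2\beta q/N}&\text{on temporal bonds }\{(j,x),(j+1,x)\}.
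\end{cases}
\end{equation}
The spatial coordinate of a vertex $\xv$ is denoted by $x$, and $\ov=(0,o)$.
We call $\ell_z=(\Z/N\Z)\times\{z\}$ the \emph{line} at $z$. Let
\begin{equation}
g(x)=\frac1N\sum_{\xv\in\ell_x}G(\ov,\xv),\qquad
\chi_N=\sum_{x\in\Lambda}g(x).
\end{equation}
In the eigenbasis of the $S^{(3)}_x$, the matrix
$T=\e^{-\beta H_0/N}\e^{-\beta Q/N}$ is a constant multiple of the transfer
matrix of this model. Thus
$G(\ov,(j,x))=\Tr[S^{(3)}_oT^jS^{(3)}_xT^{N-j}]/\Tr[T^N]$. For fixed
$\Lambda$ we have $T=\e^{-\beta H/N}+O(N^{-2})$, so
$T^j=\e^{-j\beta H/N}+O(N^{-1})$ uniformly in $0\le j\le N$. Comparing with a
Riemann sum for \eqref{eq:chi} gives
\begin{equation}\label{eq:trotter}
\lim_{N\uparrow\infty}\chi_N=\chi_\Lambda.
\end{equation}

Two vertices of a line are joined by a path of at most $N/2$ temporal bonds.
If all other weights are set to zero, their correlation is the product of the
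weights on this path. By \eqref{eq:mono}, if $\beta q\le1$ and $B$ contains
no temporal bond of $\ell_z$, then
\begin{equation}\label{eq:line}
G_{\off B}(\zv,\zv')\ge\e^{-1}\qquad(\zv,\zv'\in\ell_z).
\end{equation}
In particular, $g(o)\ge\e^{-1}$.

Below, $k$ ranges over $(\frac{2\pi}L\Z)^d\cap(-\pi,\pi]^d$, and
$\vep(k)=2\sum_{i=1}^d(1-\cos k_i)$.

\begin{lemma}[Classical infrared bound \cite{FSS}]
Let $\mu$ be a compactly supported probability measure on $\R^N$, and let
$(\phi_x)_{x\in\Lambda}$ have law proportional to
$\exp(-\frac12\sum_{\{x,y\}}|\phi_x-\phi_y|^2)\prod_x\mu(\mathrm d\phi_x)$.
For every unit vector $v\in\R^N$ and every $k\ne0$, the mean of
$|\sum_x\e^{\im k\cdot x}\,v\cdot\phi_x|^2$ is at most $|\Lambda|/\vep(k)$.
\end{lemma}

The vectors $\phi_x=\sqrt{\beta/N}\,(\sigma_{\xv})_{\xv\in\ell_x}$ have such
a law, with the temporal bonds absorbed in $\mu$. Taking
$v=N^{-1/2}(1,\dots,1)$, we get
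\begin{equation}\label{eq:IR}
0\le\hat g(k):=\sum_x\e^{\im k\cdot x}g(x)\le\frac1{\beta\vep(k)}
\qquad(k\ne0).
\end{equation}
This is the discrete-time form of the bound of Dyson, Lieb and
Simon~\cite{DLS} on the Duhamel two-point function.

\subsection{The differential inequality and proof of the main result}
Fix $d>4$, and let
\begin{equation}
K=3\e^4,\qquad\beta_0=\frac1{4d},\qquad
\beta_1=3\sup_L\frac1{|\Lambda|}\sum_{k\ne0}\frac1{\vep(k)}.
\end{equation}
Then $3\beta_0\le\beta_1<\infty$, since $4|k|^2/\pi^2\le\vep(k)\le4d$.

\begin{proposition}\label{prp:diff}
There are $c\in(0,1/\beta_1]$ and $L_0$, depending only on $d$, such that for
all $q\le c$, $L\ge L_0$, $N\ge3$ and $\beta\in[0,\beta_1]$,
\begin{equation}\label{eq:diff}
\frac{\partial\chi_N}{\partial\beta}\le2d\chi_N^2,\qquad\text{and}\qquad
\frac{\partial\chi_N}{\partial\beta}\ge c\chi_N^2\quad
\text{if }\beta\ge\beta_0\text{ and }\chi_N^2\le\frac{|\Lambda|}{2K}.
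\end{equation}
\end{proposition}

The proof uses the following lemma, proved in Section~\ref{s:tree}, on the
symmetric function
\[
U(\xv_1,\xv_2,\xv_3,\xv_4)
=\ex{\sigma_{\xv_1}\sigma_{\xv_2};\sigma_{\xv_3}\sigma_{\xv_4}}
-G(\xv_1,\xv_3)G(\xv_2,\xv_4)-G(\xv_1,\xv_4)G(\xv_2,\xv_3).
\]
Its first assertion is the Lebowitz inequality \cite{L}.

\begin{lemma}[Tree-diagram bound]\label{lem:tree}
Every ferromagnet satisfies $U\le0$. For the discretized model with
$\beta q\le1$,
\begin{equation}\label{eq:tree}
-U(\xv_1,\xv_2,\xv_3,\xv_4)\le K\sum_{z\in\Lambda}\prod_{i=1}^4g(z-x_i).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prp:diff}]
Assume $q\le1/\beta_1$, so that $\beta q\le1$. Let $e_1$ be the first unit
vector of $\Z^d$, and define
\[
\av_n=(0,ne_1),\qquad M=\frac1N\sum_{\xv}\sigma_{\xv},\qquad
f(n)=\ex{M^2;\sigma_{\ov}\sigma_{\av_n}}\ge0.
\]
By translation invariance, $\ex{M\sigma_{\uv}}=\chi_N$ and
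$\ex{M^2}=|\Lambda|\chi_N$. For any bond weights,
\begin{equation}\label{eq:sumU}
\ex{M^2;\sigma_{\uv}\sigma_{\vv}}
=2\ex{M\sigma_{\uv}}\ex{M\sigma_{\vv}}
+\frac1{N^2}\sum_{\xv,\yv}U(\xv,\yv,\uv,\vv).
\end{equation}

\emph{Step 1: the derivative.}
By \eqref{eq:sumU}, $U\le0$ and \eqref{eq:mono}, we have $f(1)\le2\chi_N^2$
and, for every bond $b$,
\[
0\le\frac{\partial\ex{M^2}}{\partial t_b}
\le\ex{M^2;\sigma_b}_{\off b}\le2\chi_N^2.
\]
Each of the $N|\Lambda|$ temporal bonds has
$\mathrm dt_b/\mathrm d\beta\in[-2q/N,0]$, so it contributes between
$-4q\chi_N^2/N$ and $0$ to $\partial\ex{M^2}/\partial\beta$. Each of the
$dN|\Lambda|$ spatial bonds has
$1+\tau\sigma_b\propto\e^{\beta\sigma_b/N}$, so it contributes $f(1)/N$.
Therefore
\begin{equation}\label{eq:deriv}
d\,f(1)-4q\chi_N^2\le\frac{\partial\chi_N}{\partial\beta}
\le d\,f(1)\le2d\chi_N^2.
\end{equation}
It remains to bound $f(1)$ from below when $\beta\ge\beta_0$ and
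$\chi_N^2\le|\Lambda|/(2K)$.

\emph{Step 2: separating the two spins.}
By \eqref{eq:sumU} and \eqref{eq:tree},
\[
\frac{f(n)}{\chi_N^2}\ge2-K\sum_zg(z)g(z-ne_1)
=2-\frac K{|\Lambda|}\sum_k\hat g(k)^2\e^{\im nk_1}.
\]
Average over $n=1,\dots,R$, and put
$D_R(s)=|\frac1R\sum_{n=1}^R\e^{\im ns}|\le1$. Using $\hat g(0)=\chi_N$ for
$k=0$ and \eqref{eq:IR} for $k\ne0$, we get
\begin{equation}\label{eq:average}
\max_{1\le n\le R}\frac{f(n)}{\chi_N^2}\ge\frac32-\frac K{\beta_0^2}\cdot
\frac1{|\Lambda|}\sum_{k\ne0}\frac{D_R(k_1)}{\vep(k)^2}.
\end{equation}
Since $d>4$, the terms with $0<|k|\le\delta$ contribute $O(\delta^{d-4})$ to
the normalized sum, uniformly in $L$. As $L\uparrow\infty$, that sum
therefore tends to
$(2\pi)^{-d}\int_{[-\pi,\pi]^d}D_R(k_1)\vep(k)^{-2}\,\mathrm dk$. The
integral tends to $0$ as $R\uparrow\infty$, by dominated convergence. So we
can fix $R$ and then $L_0$, both depending only on $d$, such that the
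right-hand side of \eqref{eq:average} is at least $1$ for $L\ge L_0$. Thus
\begin{equation}\label{eq:far}
f(n)\ge\chi_N^2\quad\text{for some }n\in\{1,\dots,R\}.
\end{equation}

\emph{Step 3: bringing them back.}
We first bound $G(\ov,\av_1)$ from below. Keep only the lines $\ell_o$ and
$\ell_{e_1}$ and the $N$ spatial bonds between them. Let $W$ be the product
of $1+\tau\sigma_b$ over these $N$ bonds, and let $\ex\cdot_0$ be the
expectation for two uncoupled lines. Expand $W$ in the numerator below and
retain the terms linear in $\tau$. By Lemma~\ref{lem:GG} and \eqref{eq:line},
\[
G(\ov,\av_1)\ge\frac{\ex{\sigma_{\ov}\sigma_{\av_1}W}_0}{\ex W_0}
\ge\frac{N\tau\e^{-2}}{(1+\tau)^N}
\ge\e^{-2-\beta_1}\tanh\beta_0=:\kappa,
\]
where we used $\tanh\beta\le N\tau\le\beta$. By linearity,
\eqref{eq:ginibre} holds for $F=M^2$. With
$X=\sigma_{\av_n}\sigma_{\av_{n+1}}$ and
$Y=\sigma_{\ov}\sigma_{\av_{n+1}}$, it gives
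\begin{equation}
\kappa f(n+1)\le f(n)+f(1).
\end{equation}
Hence $f(n)\le(2/\kappa)^nf(1)$ by induction, and \eqref{eq:far} yields
$f(1)\ge c\chi_N^2$ with $c=(\kappa/2)^R$. Note that
$c\le\e^{-\beta_1}\le1/\beta_1$. If $q\le c$, the left-hand side of
\eqref{eq:deriv} is at least $(d-4)c\chi_N^2\ge c\chi_N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\le c$ and $L\ge L_0$, and put $r=1/\chi_N$. This is a smooth function
from $[0,\beta_1]$ to $(0,\e]$.

We first locate $\betac$. Since $r(0)=1$ and $r'\ge-2d$, we have
$r(\beta)\ge1-2d\beta$, so $\betac\ge1/(2d)$ by \eqref{eq:trotter}. At
$\beta=\beta_1$, Fourier inversion and \eqref{eq:IR} give, as in \cite{FSS},
\[
\e^{-1}\le g(o)\le\frac{\chi_N}{|\Lambda|}+\frac13.
\]
Hence $\chi(\beta_1)=\infty$ and $\betac\le\beta_1$.

Next we integrate \eqref{eq:diff}. Let $\delta_L=(2K/|\Lambda|)^{1/2}$. On
$[\beta_0,\beta_1]$ we have $r'\le-c$ wherever $r\ge\delta_L$, so $r$ cannot
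cross the level $\delta_L$ upwards. For
$\beta_0\le\beta<\beta'\le\beta_1$, it follows that either
$r(\beta')\le\delta_L$, or $r'\le-c$ throughout $[\beta,\beta']$. Thus
\[
r(\beta)-2d(\beta'-\beta)\le r(\beta')
\le\max\{\delta_L,\ r(\beta)-c(\beta'-\beta)\}.
\]
Let $N\uparrow\infty$, and then take $\liminf_{L\uparrow\infty}$. We obtain
\begin{equation}\label{eq:integrated}
\frac1{\chi(\beta)}-2d(\beta'-\beta)\le\frac1{\chi(\beta')}
\le\max\Big\{0,\ \frac1{\chi(\beta)}-c(\beta'-\beta)\Big\}.
\end{equation}
In particular, $1/\chi$ is continuous on $[\beta_0,\beta_1]$, so it vanishes
at $\betac$. For $\beta'<\betac$ the middle term is positive, and
\eqref{eq:integrated} becomes
\[
c(\beta'-\beta)\le\frac1{\chi(\beta)}-\frac1{\chi(\beta')}
\le2d(\beta'-\beta).
\]
This proves strict monotonicity on $[\beta_0,\betac)$. Letting
$\beta'\uparrow\betac$ proves \eqref{eq:main}.
\end{proof}

\section{Walk representation and the tree-diagram bound}\label{s:tree}

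\subsection{Walk representation}
Consider any ferromagnet. For a set $\eta$ of bonds, let
$t^\eta=\prod_{b\in\eta}t_b$, and let $\partial\eta$ be the set of vertices
of odd degree in $\eta$. Expanding $\prod_b(1+t_b\sigma_b)$ gives
\[
\ex{\sigma_A}=\frac1Z\sum_{\partial\eta=A}t^\eta,\qquad
Z=\sum_{\partial\eta=\varnothing}t^\eta.
\]

Fix an ordering of the bonds, and explore $\eta$ from a vertex $\uv$ as
follows. Inspect the first uninspected bond at the current vertex. Cross it
if it belongs to $\eta$, and otherwise stay put. Repeat until every bond at
the current vertex has been inspected.

A \emph{walk} $\gamma$ from $\uv$ is the record of an initial segment,
possibly empty, of such an exploration. The set of walks does not depend on
the weights. Let $\gamma_+$ be the final position, $\bar\gamma$ the set of
inspected bonds, and $t^\gamma$ the product of the weights of the crossed
bonds. If the exploration has terminated, we call $\gamma$ \emph{complete}
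and write $\gamma:\uv\to\gamma_+$. Define
\begin{equation}\label{eq:rho}
\rho(\gamma)=t^\gamma\,\frac{Z_{\off\bar\gamma}}Z
=\frac{t^\gamma}{\ex{\prod_{b\in\bar\gamma}(1+t_b\sigma_b)}_{\off\bar\gamma}}.
\end{equation}
The exploration of $\eta$ begins with $\gamma$ exactly when
$\eta\cap\bar\gamma$ is the set of bonds crossed by $\gamma$. In that case
$\partial(\eta\cap\bar\gamma)=\{\uv\}\triangle\{\gamma_+\}$. Summing over
$\eta\setminus\bar\gamma$, we get
\begin{equation}\label{eq:markov}
\frac1Z\sum_{\substack{\partial\eta=\{\uv\}\triangle A\\
\eta\text{ begins with }\gamma}}t^\eta
=\rho(\gamma)\,\ex{\sigma_{\gamma_+}\sigma_A}_{\off\bar\gamma}.
\end{equation}

If $\gamma$ is complete, then under $\ex\cdot_{\off\bar\gamma}$ the spin at
$\gamma_+$ has mean zero and is independent of the other spins. Summing
\eqref{eq:markov} over complete walks therefore gives
\begin{align}
G(\uv,\xv)&=\sum_{\gamma:\uv\to\xv}\rho(\gamma),\label{eq:two}\\
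\ex{\sigma_{\xv_1}\sigma_{\xv_2}\sigma_{\xv_3}\sigma_{\xv_4}}
&=\sum_{i=2}^4\ \sum_{\gamma:\xv_1\to\xv_i}\rho(\gamma)\,
G_{\off\bar\gamma}(\xv_j,\xv_m),\label{eq:four}
\end{align}
where $\{j,m\}=\{2,3,4\}\setminus\{i\}$ and, in \eqref{eq:four},
$\xv_2,\xv_3,\xv_4$ are not all equal. (If exactly two of them equal
$\gamma_+$, then $\gamma$ contributes zero to both sides.)

\subsection{Proof of the tree-diagram bound}
For the discretized model, let $h_z(\uv,\xv)$ be the sum of $\rho(\gamma)$
over the complete walks $\gamma:\uv\to\xv$ that visit the line $\ell_z$.
Summing over the $N$ possible points of visit would lose a factor $N$. We
avoid this loss by stopping at the first visit, when the line is still
intact.

\begin{lemma}\label{lem:hit}
If $\beta q\le1$, then $h_z(\uv,\xv)\le\e^2g(z-u)\,g(z-x)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of walks from $\uv$ that end at the moment of their
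first arrival in $\ell_z$. If $\uv\in\ell_z$, it contains only the empty
walk. Then
\begin{equation}\label{eq:first}
h_z(\uv,\xv)=\sum_{\alpha\in\Gamma}\rho(\alpha)\,
G_{\off\bar\alpha}(\alpha_+,\xv).
\end{equation}
Indeed, by \eqref{eq:markov}, each side is the sum of $t^\eta/Z$ over those
$\eta$ with $\partial\eta=\{\uv\}\triangle\{\xv\}$ whose exploration visits
$\ell_z$.

Let $\zv\in\ell_z$. A walk $\alpha\in\Gamma$ makes all its inspections from
outside $\ell_z$, so $\bar\alpha$ contains no temporal bond of $\ell_z$. By
\eqref{eq:two}, \eqref{eq:first} and \eqref{eq:line},
\[
G(\uv,\zv)=h_z(\uv,\zv)\ge\e^{-1}\sum_{\alpha\in\Gamma}\rho(\alpha).
\]
By Lemma~\ref{lem:GG} and \eqref{eq:line}, for each $\alpha\in\Gamma$,
\[
G(\zv,\xv)\ge G(\zv,\alpha_+)\,G(\alpha_+,\xv)
\ge\e^{-1}G_{\off\bar\alpha}(\alpha_+,\xv).
\]
Averaging these bounds over $\zv\in\ell_z$ gives
$\sum_\alpha\rho(\alpha)\le\e\,g(z-u)$ and
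$G_{\off\bar\alpha}(\alpha_+,\xv)\le\e\,g(z-x)$. Now insert them in
\eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
If the four points coincide, then $U=-2$, and \eqref{eq:tree} holds because
$Kg(o)^4\ge3$. Otherwise we relabel them so that $\xv_2\ne\xv_3$. By
\eqref{eq:two} and \eqref{eq:four},
\begin{equation}\label{eq:U}
-U=\sum_{i=2}^4\ \sum_{\gamma:\xv_1\to\xv_i}\rho(\gamma)
\Big(G(\xv_j,\xv_m)-G_{\off\bar\gamma}(\xv_j,\xv_m)\Big).
\end{equation}
This is nonnegative by \eqref{eq:mono}, which proves the first assertion.

In the discretized model, suppose that $\gamma':\xv_j\to\xv_m$ visits none of
the lines visited by $\gamma$. Every bond of $\bar\gamma$ has an endpoint
visited by $\gamma$, so $\gamma'$ crosses no such bond. Now set the weights on
$\bar\gamma$ to zero. In the last expression of \eqref{eq:rho} for
$\rho(\gamma')$, the numerator is unchanged, and the denominator does not
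increase, by Lemma~\ref{lem:GG}. Thus
$\rho_{\off\bar\gamma}(\gamma')\ge\rho(\gamma')$.

Apply \eqref{eq:two} to both terms of the difference in \eqref{eq:U}. It
follows that the difference is at most the sum of $\rho(\gamma')$ over those
$\gamma':\xv_j\to\xv_m$ that share a line with $\gamma$. Summing over the
shared line and using Lemma~\ref{lem:hit}, we conclude that
\[
-U\le\sum_{i=2}^4\sum_{z\in\Lambda}h_z(\xv_1,\xv_i)\,h_z(\xv_j,\xv_m)
\le3\e^4\sum_{z\in\Lambda}\prod_{i=1}^4g(z-x_i).\qedhere
\]
\end{proof}

\end{document}
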